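\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calR}{\mathcal R}
\newcommand{\vol}{\operatorname{vol}}

\title{Hardness of discrepancy computation in high dimension:\\
a short proof via vertex covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Giannopoulos, Knauer, Wahlstr\"om and Werner proved that computing the star
discrepancy or the box discrepancy of $n$ points in dimension $d$ is W[1]-hard
with respect to $d$, and that time $n^{o(d)}$ does not suffice under the
Exponential Time Hypothesis. We give a simpler proof. From a graph covered by
$k$ cliques we build a set in $[0,1]^{2k}$ with one point per edge and two
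corner points. Its star discrepancy and its box discrepancy both equal $q^\tau$,
where $\tau$ is the vertex cover number and $q$ is an explicit rational number.
The proof is a count of the vertices cut off by a box, and it uses neither
selection gadgets nor a lifting step. We also recover their results on largest
empty boxes, red-blue discrepancy and the verification of $\eps$-nets.
\end{abstract}

\section{Introduction}

The star discrepancy of a point set controls the error of the quasi-Monte Carlo
rule based on it, so one would like to evaluate it, often in high dimension. The
known exact algorithms have running times whose exponent grows linearly with the
dimension. Giannopoulos, Knauer, Wahlstr\"om and Werner~\cite{GKWW12} showed
that this is unavoidable under standard assumptions, both for the star
discrepancy and for several of its relatives.

The question addressed here is how little is needed to prove this. We show that
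the problem of finding a largest empty star contains \textsc{Vertex Cover} quite
literally: the logarithm of the volume counts the deleted vertices.

\subsection{Parameterized complexity}

A problem with input length $L$ and parameter $k$ belongs to FPT if it is
solvable in \emph{fpt time} $f(k)L^{O(1)}$ for a computable function $f$. A
W[1]-hard problem has no such algorithm unless $\mathrm{FPT}=\mathrm{W[1]}$. The
Exponential Time Hypothesis (ETH) says that \textsc{3-Sat} has no algorithm
running in time subexponential in the number of variables.

The only results we use without proof concern \textsc{Clique}, which asks whether
an $n$-vertex graph has $k$ pairwise adjacent vertices. It is
NP-hard~\cite{Ka72}, it is W[1]-hard with respect to $k$~\cite{DF95}, and under
ETH it cannot be solved in time $f(k)n^{o(k)}$ for any computable
$f$~\cite{CHKX06}.

\subsection{Discrepancy and epsilon-nets}

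We write $[n]=\{1,\dots,n\}$. A \emph{box} is a product of $d$ subintervals of
$[0,1]$, called its \emph{sides}. Each end of a side may be open or closed. A
\emph{star} is a box containing the origin. A box is \emph{empty} if it avoids
the point set under consideration.

\begin{definition}
The \emph{continuous discrepancy} of a finite set $P\subset[0,1]^d$ with respect
to a family $\calR$ of boxes is
\[
  \sup_{B\in\calR}\Delta(B),\qquad\text{where }
  \Delta(B)=\left|\vol(B)-\frac{|B\cap P|}{|P|}\right|.
\]
Taking all stars gives the \emph{star discrepancy}, and taking all boxes gives
the \emph{box discrepancy}.
\end{definition}

\begin{definition}
The \emph{red-blue discrepancy} of disjoint finite sets $P_r$ (red) and $P_b$
(blue) with respect to a family $\calR$ of ranges is
$\max_{R\in\calR}\bigl||R\cap P_r|-|R\cap P_b|\bigr|$.
\end{definition}

\begin{definition}
A subset $S$ of a finite set $P$ is an \emph{$\eps$-net} with respect to $\calR$
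if it meets each range that holds at least $\eps|P|$ points of $P$.
\end{definition}

\subsection{Our results}

All statements below are due to~\cite{GKWW12} or, for some of the NP-hardness
claims, to earlier work. Our contribution is their proof.

The problems \textsc{Star-Discrepancy}, \textsc{Box-Discrepancy} and
\textsc{Red-Blue-Discrepancy} ask whether the respective quantity reaches a given
rational threshold. The main theorem is the following.

\begin{theorem}\label{thm:main}
\textsc{Star-Discrepancy} and \textsc{Box-Discrepancy} are NP-hard, and W[1]-hard
with respect to the dimension.
\end{theorem}

The problems \textsc{Maximum-Empty-Star} and \textsc{Maximum-Empty-Box} ask for an
empty star, respectively an empty box, of at least a given volume.

\begin{theorem}\label{thm:empty}
\textsc{Maximum-Empty-Star} and \textsc{Maximum-Empty-Box} are NP-hard, and
W[1]-hard with respect to the dimension.
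\end{theorem}

\begin{theorem}\label{thm:approx}
Unless $\mathrm{FPT}=\mathrm{W[1]}$, no algorithm running in fpt time with respect
to the dimension approximates the volume of the largest empty star of a set $P$
within a factor of $2^{|P|}$.
\end{theorem}

Theorems~\ref{thm:main}--\ref{thm:approx} are proved in
Sections~\ref{sec:star} and~\ref{sec:disc}. The later sections deal with the
discrete problems. \textsc{Bichromatic-Rectangle} asks for a box with at least
$k$ blue points and no red point. \textsc{Net-Verification} asks whether a given
$S\subseteq P$ is an $\eps$-net with respect to half-spaces.

\begin{theorem}\label{thm:redblue}
For each of boxes, axis-parallel cubes, half-spaces and convex sets,
\textsc{Red-Blue-Discrepancy} is NP-hard, and W[1]-hard with respect to the
dimension. \textsc{Bichromatic-Rectangle} is NP-hard, and W[1]-hard with respect
to $d$ and $k$ together.
\end{theorem}

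\begin{theorem}\label{thm:net}
\textsc{Net-Verification} is co-NP-hard, and co-W[1]-hard with respect to the
dimension.
\end{theorem}

Each of our reductions takes an instance $(G,k)$ of \textsc{Clique} with $n$
vertices and produces, in time $n^{O(1)}$, an instance of dimension $d=2k$. This
one property gives NP-hardness and W[1]-hardness together. It also turns an
algorithm with running time $f(d)L^{o(d)}$ into one for \textsc{Clique} with
running time $f(2k)n^{o(k)}$, which gives the following.

\begin{corollary}
Under ETH, none of these problems can be solved in time $f(d)L^{o(d)}$, where $L$
is the input length and $f$ is any computable function.
\end{corollary}

\subsection{Related work}

The star discrepancy can be computed in time $O(n^{1+d/2})$~\cite{DEM96}.
Gnewuch, Srivastav and Winzen~\cite{GSW09} proved that computing it is NP-hard,
as is finding a largest empty star. Their reduction is from
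\textsc{Dominating Set}, and it already uses volume to pay for chosen vertices.
It spends one dimension per vertex, however, so it does not bound the parameter.
NP-hardness of \textsc{Bichromatic-Rectangle} was shown in~\cite{EHLNS02}, and
that of \textsc{Maximum-Empty-Box} in~\cite{BK10}. See~\cite{DGW14} for a survey.

The closest work is~\cite{GKWW12} itself. There, each of $k$ orthogonal planes
receives a scaffold of blocking points that forces a large star to select one
vertex. A second family of points forbids non-adjacent selections, and a lemma
about regions of the plane bounds the volume of all other stars. The points are
then lifted to handle unanchored boxes, and a separate construction handles the
red-blue problem. Gorbachev and K\"unnemann~\cite{GK23} adapt this selection
scheme to obtain fine-grained lower bounds. D\"oring and Tennigkeit~\cite{DT26}
use a selection gadget with two coordinates per clique vertex for a related depth
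problem.

We keep several ideas from~\cite{GKWW12}: two oppositely ordered coordinates per
clique vertex, coordinates in geometric progression with a ratio near $1$ or far
from $1$ as needed, one point per forbidden pair, two extra points that span the
cube, and padding with blue points. The difference is that we never force a
selection. A single global count (Lemma~\ref{lem:upper}) replaces the scaffold
and the region analysis. Since every coordinate ranks \emph{all} vertices, the
points lie close to the top corner of the cube when the ratio is near $1$, and no
lifting is required. The same vertex and edge points then serve for the red-blue
problem.

Placing an edge at the maximum of its endpoints in several linear orders is
familiar from the dimension theory of incidence posets~\cite{Sch89}. For
half-spaces, where~\cite{GKWW12} gives a sketch, we combine the classical proof
that cyclic polytopes are neighborly~\cite{Ga63} with the device of representing
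edges by midpoints, which is known from learning theory; see for
example~\cite{GKKN18}.

\section{The Maximum Empty Star Problem}\label{sec:star}

\subsection{The idea}

A star arises from the unit cube by lowering $d$ facets. Represent the $m$
vertices of a graph by points whose coordinates in each direction are
$q,q^2,\dots,q^m$ in some order. Lowering a facet past $t$ vertices then costs a
factor $q^t$ in volume. Represent each edge by a point that leaves the star as
soon as one of its endpoints does. The vertices cut off by an empty star form a
vertex cover, so its volume is at most $q^\tau$.

For equality, we must be able to cut off a minimum cover without paying for
anything else. Such a cover contains all but at most one vertex of each clique,
so two facets per clique are enough: they approach that vertex from both sides.

\subsection{Preparations}

Let $G$ be a simple graph on $[n]$ and let $2\le k\le n$. We pass to the usual
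multicolored form of the problem. Define a graph $H=(W,E)$ on $W=[k]\times[n]$ by
joining distinct vertices $(i,x)$ and $(j,y)$ if $i=j$ or if $xy$ is not an edge
of $G$. The latter includes the case $x=y$. The sets $K_i=\{i\}\times[n]$
partition $H$ into $k$ cliques. The independent sets of size $k$ are exactly the
sets $\{(1,x_1),\dots,(k,x_k)\}$ in which $x_1,\dots,x_k$ form a $k$-clique of $G$.

Put $m=|W|=kn\ge4$ and $d=2k$. Let $\alpha\le k$ be the independence number of
$H$, and let $\tau=m-\alpha$ be the size of a smallest vertex cover. For every
$0<q<1$ we have
\begin{equation}\label{eq:clique}
  G\text{ has a $k$-clique}\iff\alpha=k\iff q^{\tau}\ge q^{m-k}.
\end{equation}

\subsection{The construction}

For each $i\in[k]$ we list all of $W$ in two ways:
\begin{align*}
  \text{list $2i-1$:}&\quad (i,1),\ (i,2),\ \dots,\ (i,n),\
     \text{then the other vertices in any order;}\\
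  \text{list $2i$:}&\quad (i,n),\ \dots,\ (i,2),\ (i,1),\
     \text{then the other vertices in any order.}
\end{align*}
Let $\pi_j(v)\in[m]$ be the position of $v$ in list $j$, and fix a rational number
$0<q<1$. For $v\in W$ and $uv\in E$ define the \emph{vertex point} and the
\emph{edge point}
\[
  a(v)=\bigl(q^{\pi_1(v)},\dots,q^{\pi_d(v)}\bigr),\qquad
  e(uv)=\max\bigl(a(u),a(v)\bigr),
\]
where the maximum is taken coordinatewise. Our point set is
$P_E=\{e(uv)\mid uv\in E\}$. The vertex points appear only in the analysis.

\subsection{Correctness}

\begin{lemma}\label{lem:lower}
For every independent set $I$ of $H$ there is a star
$S_I=\prod_j[0,q^{t_j})$ of volume $q^{m-|I|}$ that contains $a(v)$ for all
$v\in I$ and contains no edge point.
\end{lemma}

\begin{proof}
The set $I$ has at most one vertex in $K_i$. If this vertex is $(i,x)$, put
$t_{2i-1}=x-1$ and $t_{2i}=n-x$. If there is none, put $t_{2i-1}=n$ and
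$t_{2i}=0$. The first $t_j$ entries of list $j$, for $j\in[d]$, then partition
$W\setminus I$. Hence $\sum_jt_j=m-|I|$, and
\[
  a(v)\in S_I\iff\pi_j(v)>t_j\text{ for all }j\iff v\in I.
\]
A star containing $e(uv)$ also contains $a(u)$ and $a(v)$. Since $I$ is
independent, $S_I$ contains no edge point.
\end{proof}

\begin{lemma}\label{lem:upper}
Let $B$ be a box without edge points, all of whose sides have their left endpoint
below $q^m$. Then $\vol(B)\le q^\tau$.
\end{lemma}

\begin{proof}
Suppose that the $j$-th side misses $t_j$ of the numbers $q,q^2,\dots,q^m$. The
side begins below all of them, so the missed numbers lie at or beyond its right
endpoint. Its length is therefore at most $q^{t_j}$, also when $t_j=0$.

Each of these numbers is the $j$-th coordinate of exactly one vertex point, so
the set $C=\{v\mid a(v)\notin B\}$ has at most $\sum_jt_j$ elements. A box
containing $a(u)$ and $a(v)$ contains their maximum. Hence $C$ is a vertex cover,
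and
\[
  \vol(B)\le q^{t_1+\dots+t_d}\le q^{|C|}\le q^\tau. \qedhere
\]
\end{proof}

Lemma~\ref{lem:upper} applies to every empty star. Together with
Lemma~\ref{lem:lower} for a maximum independent set, it shows that \emph{the
largest empty star of $P_E$ has volume exactly $q^\tau$}.

\subsection{An inapproximability result}

Choose $q=2^{-m^2}$, so that all coordinates have $O(m^3)$ bits. The largest empty
star has volume $q^{m-k}$ if $G$ has a $k$-clique, and at most $q^{m-k+1}$
otherwise. Since $|P_E|\le\binom m2$, these two numbers differ by the factor
$2^{m^2}>(2^{|P_E|})^2$. An approximation within a factor of $2^{|P_E|}$
therefore tells the two cases apart, even if it may err in both directions. This
proves Theorem~\ref{thm:approx}.

\section{The Star and Box Discrepancy Problems}\label{sec:disc}

We now choose $q=1-m^{-3}$ and add two opposite corners of the cube:
\[
  P=P_E\cup\{(1,0,\dots,0),\ (0,1,\dots,1)\}.
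\]
Then $N=|P|\le\binom m2+2\le m^2$. Bernoulli's inequality gives
\begin{equation}\label{eq:q}
  q^\tau\ \ge\ q^m\ \ge\ 1-m^{-2}\ \ge\ 1-1/N,
  \qquad\text{and}\qquad q^m>3/4.
\end{equation}

\begin{lemma}\label{lem:four}
The star discrepancy of $P$, its box discrepancy, and the volumes of its largest
empty star and its largest empty box are all equal to $q^\tau$.
\end{lemma}

\begin{proof}
Let $I$ be a maximum independent set. The star $S_I$ avoids the two corners, as
each of them has a coordinate equal to $1$. So $S_I$ is empty, and all four
quantities are at least $\vol(S_I)=q^\tau$. It remains to show that
$\Delta(B)\le q^\tau$ for every box $B$.
\begin{itemize}
\item If $B$ contains all of $P$, then $B=[0,1]^d$ and $\Delta(B)=0$.
\item If $B$ contains some but not all of $P$, then $|B\cap P|/N$ lies in
  $[1/N,\,1-1/N]$. Hence $\Delta(B)\le1-1/N\le q^\tau$.
\item If $B$ is empty, then $\Delta(B)=\vol(B)$. Either Lemma~\ref{lem:upper}
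  applies, or some side begins at or above $q^m$, in which case
  $\vol(B)\le1-q^m<q^\tau$. \qedhere
\end{itemize}
\end{proof}

The coordinates of $P$ and the threshold $q^{m-k}$ have $O(m\log m)$ bits, and
they can be computed in polynomial time. By~\eqref{eq:clique} and
Lemma~\ref{lem:four}, each of the four quantities reaches the threshold exactly
when $G$ has a $k$-clique. This proves Theorems~\ref{thm:main}
and~\ref{thm:empty}.

The four suprema are unchanged if one admits only half-open, only open or only
closed boxes. Indeed, the upper bound holds for all boxes, and $S_I$ can be
replaced by its interior or exhausted by closed stars.

\section{Red-Blue Discrepancy and the Bichromatic Rectangle Problem}
\label{sec:redblue}

For the discrete problems the vertex points become part of the instance. We state
the argument for an arbitrary family of ranges, because it will be used twice.

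\begin{lemma}\label{lem:redblue}
Suppose we are given blue points $a(v)$ for $v\in W$, red points $e(uv)$ for
$uv\in E$, and a set $Z$ of $|E|$ further blue points, all distinct. Let $\calR$
be a family of ranges with the following properties.
\begin{enumerate}
\item[(A)] For $uv\in E$, a range containing $a(u)$ and $a(v)$ contains $e(uv)$.
\item[(B)] For every independent set $I$ of size $k$, some range contains $Z$ and
  all $a(v)$ with $v\in I$, but no red point.
\end{enumerate}
Then the following are equivalent:
\begin{enumerate}
\item[(i)] $\alpha=k$;
\item[(ii)] some range contains at least $k$ vertex points and no red point;
\item[(iii)] the red-blue discrepancy is at least $|E|+k$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (B), statement (i) implies (ii) and (iii). By (A), statement (ii) implies (i).
Now let $R$ be a range that witnesses (iii). There are only $|E|$ red points, so
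the excess in $R$ is blue. Let $U=\{v\mid a(v)\in R\}$, and let $r$ be the number
of red points in $R$. Then $|U|-r\ge k$, because $|Z|=|E|$. By (A), the set $U$
spans at most $r$ edges. Removing an endpoint of each leaves an independent set
of size at least $k$.
\end{proof}

For boxes and cubes, take the vertex and edge points of Section~\ref{sec:star}
with $q=1-m^{-3}$. Let $Z$ consist of $|E|$ equally spaced points on the diagonal
of $[1/2,3/4]^d$.

All these points are distinct. By~\eqref{eq:q}, no vertex or edge point lies in
$Z$. Of any two vertices, each precedes the other in some list. Every coordinate
of $e(uv)$ identifies one of $u$ and $v$, and so both are identified by some
coordinate. Thus $e(uv)$ determines its edge and is not a vertex point.

Property (A) holds for every box. For (B), take the numbers $t_j<m$ from
Lemma~\ref{lem:lower} and the cube
\[
  \prod_{j=1}^d\bigl[\,q^{t_j+1}-\tfrac12,\ q^{t_j+1}\bigr].
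\]
Since $3/4<q^{t_j+1}<1$, this cube lies in $S_I$ and contains $Z$ and all $a(v)$
with $v\in I$.

The equivalence of (i) and (iii) proves Theorem~\ref{thm:redblue} for boxes and
cubes. Leaving out $Z$, the equivalence of (i) and (ii) proves the claim about
\textsc{Bichromatic-Rectangle}.

\section{Other geometric range spaces}\label{sec:other}

For half-spaces and convex sets, identify $W$ with $[m]$ and put
\begin{gather*}
  a(v)=(v,v^2,\dots,v^{2k}),\qquad e(uv)=\tfrac12\bigl(a(u)+a(v)\bigr),\\
  Z=\{(0,\dots,0,-m^{2k}-s)\mid s=1,\dots,|E|\}.
\end{gather*}
The coordinates have $O(k\log m)$ bits. The points are distinct, because $u+v$
and $u^2+v^2$ determine $\{u,v\}$, even when $u=v$, and only the points of $Z$
have first coordinate $0$.

Property (A) holds for every convex set. For (B), expand
\[
  f(t)=\prod_{v\in I}(t-v)^2=c_0+c_1t+\dots+c_{2k}t^{2k}
\]
and let $\ell(y)=c_0+c_1y_1+\dots+c_{2k}y_{2k}$. We have $\ell(a(v))=f(v)\ge0$,
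with equality exactly for $v\in I$. Every edge has an endpoint outside $I$, so
$\ell(e(uv))=(f(u)+f(v))/2>0$. Finally, $\ell$ is negative on $Z$, since
$c_{2k}=1$ and $c_0\le m^{2k}$. The half-space $\{y\mid\ell(y)\le0\}$ therefore
satisfies (B). Lemma~\ref{lem:redblue} now completes the proof of
Theorem~\ref{thm:redblue}.

\section{Implications for the verification of epsilon-nets}

Let $P$ consist of the vertex and edge points of Section~\ref{sec:other}, let $S$
be the set of edge points, and let $\eps=k/|P|$. The set $S$ fails to be an
$\eps$-net exactly when some half-space contains at least $k$ vertex points and
no edge point. By Lemma~\ref{lem:redblue} and~\eqref{eq:clique}, this happens
exactly when $G$ has a $k$-clique. This proves Theorem~\ref{thm:net}. The same
argument applies to convex sets and, with the points of
Section~\ref{sec:redblue}, to boxes and cubes.

\section{Conclusion}

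The hardness of star and box discrepancy rests on one identity: for a graph
covered by $k$ cliques, the edge points in dimension $2k$ leave a largest empty
star of volume $q^\tau$. A small $q$ gives inapproximability of that volume, and
a $q$ near $1$ makes the volume equal to the discrepancy. In the second regime
the values for positive and negative instances are very close, so the argument
says nothing about approximating the star discrepancy within a constant factor.

\end{document}
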